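\documentclass[aps,prl,reprint,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\vskip 0.2cm\noindent\textit{#1}}

\begin{document}

\title{Optimal Limits of Eigenvector Amplification\\ in Random Multiplicative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiplicative process can develop power law tails, or become unstable, although all its matrices have stable eigenvalues. Troude and Sornette bounded its Lyapunov exponent by $\gamma\le\E\ln\rho+\E\ln\kappa$, where $\rho$ is the spectral radius and $\kappa$ the eigenvector condition number, and argued that this is tight. Here we prove that i.i.d.\ non-normal matrices never reach this bound, and we find the optimal one, $\gamma\le\E\ln\rho+\frac12\E\ln[(\kappa^2+\kappa^{-2})/2]$. We also determine the largest possible growth rate of every positive moment, and hence the smallest possible tail exponent, for every joint law of $(\rho,\kappa)$. For correlated matrices we obtain the exact trade-off between amplification and memory: reaching the earlier bound takes one bit per step. We apply these results to polymers in renewing vortical flows, where we also find the optimal coil-stretch criterion in the plane.
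\end{abstract}

\maketitle

A linear system that is multiplied by a random matrix at each step, and fed by additive noise, settles under broad conditions into a state with a power law tail~\cite{kesten,bdm}. Two numbers summarize such a \emph{Kesten process}: the Lyapunov exponent $\gamma$, whose sign decides stability, and the tail exponent $\alpha$. Neither can be read from the eigenvalues of the individual matrices. A spectrally stable matrix with non-orthogonal eigenvectors can stretch vectors~\cite{trefethen}, and a succession of such matrices can accumulate the stretching.

Troude and Sornette~\cite{ts1,ts2} measured this \emph{eigenvector amplification} by the condition number $\kappa$ of the eigenbasis. With $\rho$ the spectral radius, they obtained
\begin{equation}\label{eq:old}
\gamma\le\E\ln(\rho\kappa),\qquad
\alpha\ge-\frac{2\,\E\ln(\rho\kappa)}{\operatorname{Var}\ln(\rho\kappa)} .
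\end{equation}
The first bound follows from $\|A\|\le\rho\kappa$, and the second adds a Gaussian approximation. A dominant-mode calculation led them to regard these bounds as tight.

In this paper we find the best possible bounds. A matrix that stretches a vector by the full factor $\rho\kappa$ leaves it in a direction that the same matrix contracts. An independent matrix drawn from the same law cannot undo this reliably. We show that $\kappa$ must therefore be replaced by a power mean of $\kappa$ and $1/\kappa$, and that no further improvement is possible. We then determine how much of the loss temporal correlations can recover.

Our work belongs to a long effort to control random matrix products. Random switching between stable systems can be destabilizing~\cite{benaim,lawley}, and Lyapunov-function criteria that exclude this charge a worst-case factor at each switch~\cite{chatterjee}. Other methods bound growth using the law of the matrices themselves~\cite{protasov,sfr,huang}. To our knowledge, none improves the first bound in \eqref{eq:old} when only the law of $(\rho,\kappa)$ is given. Our tools are classical: the second-moment map~\cite{bellman}, Berger's power inequality~\cite{pearcy}, and Stein's interpolation~\cite{stein}, which was applied to matrix products in Refs.~\cite{sbt,lemm}. The ensembles that we prove extremal belong to two known solvable families, the antidiagonal one~\cite{ts2} and the isotropic one~\cite{cohen,caliskan}.

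\head{Kesten setting.}
Consider, in $N$ dimensions,
\begin{equation}
x_{t+1}=A_tx_t+\eta_t ,
\end{equation}
where the pairs $(A_t,\eta_t)$ are i.i.d.\ and $\eta_t$ has finite moments of all orders. With $\Pi_t=A_t\cdots A_1$ and $\pi_t=\|\Pi_t\|$ its operator norm, set
\begin{equation}
\gamma=\lim_{t\to\infty}\frac{\E\ln\pi_t}{t},\qquad
\phi(p)=\lim_{t\to\infty}\frac{\ln\E\pi_t^p}{t}.
\end{equation}
We define $\alpha$ as the supremum of the orders $p$ for which the stationary state has $\E|x|^p<\infty$. This is the exponent of the power law tail whenever there is one.

We write the matrices, real or complex, as
\begin{equation}\label{eq:rep}
A=\rho\,PCP^{-1},\quad \|C\|\le1,\quad \kappa=\|P\|\,\|P^{-1}\| ,
\end{equation}
where $\rho>0$, $P$ and $C$ are measurable functions of $A$. In the setting of Ref.~\cite{ts1}, $\rho$ is the spectral radius and $C$ is diagonal. Allowing any contraction $C$ covers defective matrices too. We put $\ell=\ln\kappa$ and assume throughout that $\E|\ln\rho|$ and $\E\ell$ are finite. No independence between $\rho$, $P$ and $C$ is needed.

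\head{Non-normal processes: the effective gain.}
The quantity that replaces $\rho\kappa$ is
\begin{equation}
g_p=\rho\left(\frac{\kappa^q+\kappa^{-q}}2\right)^{1/q},\qquad q=\max(p,2).
\end{equation}
It is nondecreasing in $p$, and $g_p<\rho\kappa$ whenever $\kappa>1$. Below, $\tr|\Pi|^p$ denotes the sum of the $p$th powers of the singular values of $\Pi$.

\begin{theorem}\label{th:bound}
For i.i.d.\ matrices, all $N,t\ge1$ and all real $p>0$,
\begin{align}
\E\tr|\Pi_t|^p&\le N\,(\E g_p^p)^t,\label{eq:mom}\\
\E\ln\pi_t&\le t\,\E\ln g_2+\tfrac12\ln N.\label{eq:log}
\end{align}
Consequently,
\begin{align}
\gamma&\le\Gamma:=\E\ln\rho+\tfrac12\,\E\ln\cosh2\ell,\label{eq:Gamma}\\
\phi(p)&\le\Phi(p):=\ln\E g_p^p .
\end{align}
If $\Phi$ is negative somewhere, then $\gamma<0$ and
\begin{equation}\label{eq:alpha}
\alpha\ge\alpha_*:=\sup\{p>0:\Phi(p)<0\}.
\end{equation}
\end{theorem}

\begin{proof}
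In \eqref{eq:mom} we may assume $\E g_p^p<\infty$. Take the polar decomposition of $P$, absorb its unitary factor into $C$, and rescale its positive factor. This gives
\begin{equation}\label{eq:H}
A=\rho\,e^{H}Ce^{-H},\quad H=H^\dagger,\quad \|H\|\le\ell/2 .
\end{equation}

We start with $p=2$. Equip complex $N\times N$ matrices with the inner product $\langle Y,Z\rangle=\tr Y^\dagger Z$ and its norm $\|\cdot\|_2$. In a basis where $H$ is diagonal with entries $h_i$,
\begin{align}
|\langle Z,AZA^\dagger\rangle|
&=\rho^2\,|\langle e^HZe^H,\;Ce^{-H}Ze^{-H}C^\dagger\rangle|\nonumber\\
&\le\tfrac12\rho^2\big(\|e^HZe^H\|_2^2+\|e^{-H}Ze^{-H}\|_2^2\big)\nonumber\\
&=\rho^2\sum_{i,j}\cosh(2h_i+2h_j)\,|Z_{ij}|^2\nonumber\\
&\le\rho^2\cosh(2\ell)\,\|Z\|_2^2 .
\end{align}
The numerical radius of a linear map $\mathcal M$ is $w(\mathcal M)=\sup_{\|Z\|_2=1}|\langle Z,\mathcal MZ\rangle|$. Averaging the last display shows that $\mathcal M(Z)=\E[AZA^\dagger]$ has $w(\mathcal M)\le\E g_2^2$. Berger's inequality~\cite{pearcy} states that $w(\mathcal M^t)\le w(\mathcal M)^t$ on any complex Hilbert space. Since the matrices are i.i.d.,
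\begin{equation}\label{eq:two}
\E\tr|\Pi_t|^2=\langle I,\mathcal M^tI\rangle\le N\,(\E\rho^2\cosh2\ell)^t .
\end{equation}

Next, let $B=A/g_2$ and $\widetilde\Pi_t=B_t\cdots B_1$. The matrix $B$ has the form \eqref{eq:H} with $\rho^2\cosh2\ell=1$ identically, so \eqref{eq:two} gives $\E\tr|\widetilde\Pi_t|^2\le N$. Jensen's inequality then gives \eqref{eq:log}.

For $p<2$, let $\E'$ be the expectation under the i.i.d.\ law tilted at each step by $g_2^p/\E g_2^p$. The bound $\E'\tr|\widetilde\Pi_t|^2\le N$ still holds. By concavity,
\[
\frac{\E\tr|\Pi_t|^p}{(\E g_2^p)^t}=\E'\tr|\widetilde\Pi_t|^p
\le N\Big(\frac{\E'\tr|\widetilde\Pi_t|^2}{N}\Big)^{p/2}\le N .
\]

For $p>2$, we interpolate between \eqref{eq:two} and a product of contractions, varying $\ell$ together with $p$. Appendix A carries this out. Appendix B deduces \eqref{eq:alpha}.
\end{proof}

The amplification term in \eqref{eq:Gamma} behaves as
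\begin{equation}
\tfrac12\ln\cosh2\ell=
\begin{cases}\ell^2+O(\ell^4),&\kappa\to1,\\
\ell-\frac12\ln2+O(\kappa^{-4}),&\kappa\to\infty.\end{cases}
\end{equation}
Weak non-normality thus acts only at second order, in line with the quadratic onset reported numerically in Ref.~\cite{ts1}. Strong non-normality always loses a factor close to $\sqrt2$ per step.

Equation \eqref{eq:alpha} also repairs the tail bound in \eqref{eq:old}, which can fail because the central limit theorem does not control exponential moments. Take $N=1$ and $\kappa=1$, with $\ln\rho=1$ with probability $1/10$ and $\ln\rho=-1$ otherwise. With Gaussian noise $\alpha=\alpha_*=\ln9$, whereas \eqref{eq:old} would require $\alpha\ge40/9$.

\head{From bounds to extremal ensembles.}
None of the three exponent bounds can be improved, whatever the statistics of $\rho$ and $\kappa$.

\begin{theorem}\label{th:sharp}
Fix the joint law of $(\rho,\kappa)$. Over real diagonalizable i.i.d.\ ensembles of all dimensions with this law,
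\[
\sup\gamma=\Gamma,\qquad \sup\phi(p)=\Phi(p)\quad(p>0),
\]
and $\inf\alpha=\alpha_*$ if $\Phi$ is negative somewhere. More precisely:

(i) A $2\times2$ ensemble gives equality in \eqref{eq:mom} for all $t$ and all $p\ge2$. It attains $\alpha_*$ when $\alpha_*\ge2$.

(ii) For each even $N\ge6$, with $\delta_N=1/(2N-8)$, one ensemble has $\gamma\ge\Gamma-\delta_N$ and $\phi(p)\ge\Phi(p)-p\delta_N$ for all $0<p\le2$.
\end{theorem}

\begin{proof}
Both ensembles are built from
\begin{equation}
J_s=\begin{pmatrix}0&\kappa^{s}\\ \kappa^{-s}&0\end{pmatrix},\qquad s=\pm1 .
\end{equation}
This matrix has eigenvalues $\pm1$ and eigenvectors $(\kappa^{s/2},\pm\kappa^{-s/2})$, whose condition number is $\kappa$. No smaller value is possible, because $\|J_s\|=\kappa$.

(i) Take $A=\rho J_s$ with an independent fair sign $s$. Each step exchanges the two axes, so the singular values of $\Pi_t$ are
\[
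\Big(\prod_{k\le t}\rho_k\Big)\exp\Big(\pm\sum_{k\le t}(-1)^ks_k\ell_k\Big).
\]
Hence $\E\tr|\Pi_t|^p=2(\E\rho^p\cosh p\ell)^t$.

(ii) Take $A=\rho\,O(J_+\otimes I_{N/2})O^{T}$ with an independent Haar orthogonal matrix $O$. For a unit vector $u$, the law of $|Au|$ does not depend on $u$. The successive gains of a vector are therefore i.i.d.~\cite{cohen}, which gives $\gamma\ge\E\ln|Au|$ and $\phi(p)\ge\ln\E|Au|^p$. The squared weight $b$ of $O^Tu$ in the expanded half of the coordinates is $\mathrm{Beta}(N/4,N/4)$. With $Y=2b-1$,
\begin{equation}
|Au|^2=g_2^2\,(1+Y\tanh2\ell).
\end{equation}
The variable $Y$ is symmetric, and $Y^2$ is $\mathrm{Beta}(1/2,N/4)$. Averaging over $Y$ at fixed $(\rho,\kappa)$,
\begin{align*}
\tfrac12\E_Y\ln(1+Y\tanh2\ell)&\ge\tfrac14\E\ln(1-Y^2)\\
&\ge-\tfrac14\E\frac{Y^2}{1-Y^2}=-\delta_N .
\end{align*}
This proves the bound on $\gamma$. Jensen's inequality in $Y$ proves the bound on $\phi$. The statements about $\alpha$ are deduced in Appendix B.
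\end{proof}

The order $p=2$ thus separates two mechanisms. Below it, the worst case is a high-dimensional system that gains almost the same factor at every step. Above it, the worst case is a planar system that grows through rare runs of favorable signs. For $\gamma$ and for $p<2$, we do not determine the exact optimum at a fixed dimension. Theorem~\ref{th:sharp} locates it to within $O(1/N)$.

\head{Stability thresholds and the role of dimension.}
Let $\rho<1$ and $\kappa$ be constant, and define
\begin{equation}
\kappa_c^2=\rho^{-2}+\sqrt{\rho^{-4}-1}.
\end{equation}
Theorems~\ref{th:bound} and~\ref{th:sharp} give three regimes. For $\kappa\le1/\rho$, all stationary moments are finite. For $\kappa>\kappa_c$, unstable ensembles exist. In between, where \eqref{eq:old} says nothing, every ensemble is stable and has finite variance. Its tail exponent is at least the positive root of
\begin{equation}\label{eq:root}
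\rho^{\alpha_*}\cosh(\alpha_*\ln\kappa)=1 ,
\end{equation}
and this value is attained. As $\kappa\uparrow\kappa_c$, it decreases to $2$ rather than to $0$. Near the unit circle, the tolerable $\ln\kappa$ is approximately $\sqrt{1-\rho}$ instead of $1-\rho$. For $\rho=0.99$ the threshold moves from $\kappa\approx1.010$ to $\kappa_c\approx1.106$.

A large $\kappa$ permits instability but does not force it. The ensemble of Ref.~\cite{ts1} is $A=U\Sigma K\Sigma^{-1}U^\dagger$. Here $U$ is Haar, $K$ is normal with eigenvalues $\lambda_i$, and $\Sigma$ is diagonal with i.i.d.\ $\ln\Sigma_{ii}\sim\mathcal N(0,\sigma^2)$, all three being independent. Isotropy gives $\gamma=\E\ln|Au|\le\frac12\ln(\E\tr A^\dagger A/N)$. Since $\E\,\Sigma_{ii}^2\Sigma_{jj}^{-2}\le e^{4\sigma^2}$,
\begin{equation}
\gamma\le2\sigma^2+\tfrac12\ln\Big(\frac1N\sum_i\E|\lambda_i|^2\Big).
\end{equation}
The growth $\gamma\sim\sigma\sqrt{\ln N}$ proposed there cannot therefore persist as $N\to\infty$ at fixed $\sigma$.

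\head{Correlated matrices: the cost of reinjection.}
The alternating sequence $\rho J_+,\rho J_-,\rho J_+,\dots$ does grow at the rate $\ln(\rho\kappa)$. It realizes the perfect reinjection pictured in Ref.~\cite{ts1}, but each of its matrices is determined by the previous one. To quantify the memory required, let $(A_t)$ be any stationary sequence with one-time law $\mu$. Let $D_t$ be the relative entropy of the law of $(A_1,\dots,A_t)$ with respect to $\mu^{\otimes t}$. The \emph{information rate} $\mathcal I=\lim_tD_t/t$ exists by superadditivity. It measures what the past reveals about the next matrix.

\begin{theorem}\label{th:memory}
Every stationary sequence with information rate at most $\mathcal I<\infty$ satisfies
\begin{equation}\label{eq:memory}
\gamma\le\E\ln\rho+\inf_{p\ge2}\frac{\mathcal I+\E\ln\cosh p\ell}{p}.
\end{equation}
For every law of $(\rho,\kappa)$ and every $\mathcal I\ge0$, the right side is the supremum of $\gamma$ over such sequences of all dimensions, even if they are required to be real and ergodic.
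\end{theorem}

\begin{proof}
Fix $p\ge2$, and let $F$ be $p$ times the logarithm of the norm of the product of the matrices $A_k/g_{p,k}$, $k\le t$. Under $\mu^{\otimes t}$, Theorem~\ref{th:bound} gives $\E e^F\le N$. The entropy inequality~\cite{dv} states that $\E_QF\le D(Q\|Q_0)+\ln\E_{Q_0}e^F$ for probability laws $Q,Q_0$. Thus
\[
p\,(\E\ln\pi_t-t\,\E\ln g_p)\le D_t+\ln N .
\]
Dividing by $pt$ and letting $t\to\infty$ proves \eqref{eq:memory}. Extremal sequences are constructed in Appendix C.
\end{proof}

The trade-off is explicit in terms of
\begin{equation}\label{eq:h}
h(p)=\E[\,p\ell\tanh p\ell-\ln\cosh p\ell\,],
\end{equation}
which increases continuously to $h(\infty)=\mathbb P(\kappa>1)\ln2$. For $\mathcal I\le h(2)$, the largest exponent is $\Gamma+\mathcal I/2$. For $\mathcal I=h(p)$ with $p\ge2$, it is $\E\ln\rho+\E[\ell\tanh p\ell]$. If $\kappa>1$ almost surely, the value $\E\ln(\rho\kappa)$ can therefore be reached exactly when $\mathcal I\ge\ln2$, that is, with one bit per step.

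\head{Polymer stretching in renewing vortical flows.}
The end-to-end vector of a polymer with relaxation time $\tau$ obeys $\dot R=(\nabla v-1/\tau)R$ plus white thermal noise~\cite{balkovsky,chertkov}. Suppose that $\nabla v$ stays constant for a time $T$ and is then redrawn independently. Sampling at the renewal times gives a Kesten process with $A=e^{-T/\tau}e^{T\nabla v}$.

We focus on planar incompressible flows with elliptical streamlines of aspect ratio $\kappa$,
\begin{equation}\label{eq:flow}
\nabla v=\omega\,P\begin{pmatrix}0&-1\\1&0\end{pmatrix}P^{-1},\qquad P\in SL_2(\mathbb R).
\end{equation}
The eigenvalues $\pm i\omega$ are imaginary, so all stretching is due to the eigenvectors. For fixed $T$ and $\kappa$ we have $\rho=e^{-T/\tau}$. When $1/\rho<\kappa<\kappa_c$, the tail exponent of the polymer length is at least the root of \eqref{eq:root}, whatever the statistics of vorticity and orientation.

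This value is attained by $\omega T=\pi/2$ and $P=\mathrm{diag}(\kappa^{s/2},\kappa^{-s/2})$ with a fair sign $s$. Indeed, $e^{T\nabla v}$ then equals $J_s$ up to the sign of one entry. Given the flow, the integrated noise is Gaussian with covariance between two fixed positive multiples of $I$, so Appendix B applies.

When renewals occur at Poisson times, the optimal stability criterion can also be found within the plane.

\begin{theorem}\label{th:plane}
Let i.i.d.\ gradients of the form \eqref{eq:flow} be renewed at the times of an independent Poisson process of rate $\beta$. The Lyapunov exponent $\lambda$ per unit time of $\dot R=\nabla v\,R$ satisfies
\begin{equation}\label{eq:plane}
\lambda\le\beta\,\E\ln\frac{(\kappa+1)^2}{4\kappa}.
\end{equation}
For every law of $\kappa$, the right side is the supremum of $\lambda$ over such planar flows.
\end{theorem}

The proof is in Appendix D. The coiled state, $\lambda<1/\tau$, is guaranteed when $1/\tau$ exceeds the right side of \eqref{eq:plane}. When $1/\tau$ is smaller, some flow with the same aspect ratios stretches the polymer. For nearly circular vortices the threshold is about $\beta\,\E\ell^2/4$, against $\beta\,\E\ell$ from \eqref{eq:old}.

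\section*{Analytical tools: Moments, Memory \& Planar Flows}

\subsection*{A. Moments of Order $p>2$}

Let $m=\E\rho^p\cosh p\ell<\infty$, so that $\E(\rho\kappa)^p\le2m$. On the strip $0\le\operatorname{Re}z\le1$, deform each matrix \eqref{eq:H} into
\begin{equation}
A(z)=\rho^{pz/2}\,e^{pzH/2}\,C\,e^{-pzH/2},
\end{equation}
and let $\Pi_t(z)=A_t(z)\cdots A_1(z)$. At $z=\theta:=2/p$ we recover $\Pi_t$.

On the line $z=iy$, every $A_k(iy)$ is a contraction, so $\|\Pi_t(iy)\|\le1$. On the line $z=1+iy$,
\[
A(1+iy)=\rho^{p/2}\,e^{pH/2}A(iy)\,e^{-pH/2}.
\]
These matrices are i.i.d.\ and have the form \eqref{eq:H}, with $(\rho,\ell)$ replaced by $(\rho^{p/2},p\ell/2)$. By \eqref{eq:two},
\begin{equation}\label{eq:edge}
\E\|\Pi_t(1+iy)\|_2^2\le Nm^t .
\end{equation}

Write the singular value decomposition $\Pi_t=\sum_i\sigma_iu_iv_i^\dagger$, keeping only nonzero $\sigma_i$. Set
\begin{gather*}
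S=\E\sum_i\sigma_i^p,\qquad Y(z)=\sum_i\sigma_i^{\,p(1-z/2)}v_iu_i^\dagger,\\
f(z)=\E\tr[Y(z)\Pi_t(z)] .
\end{gather*}
Since $\|A(z)\|\le(\rho\kappa)^{p\operatorname{Re}z/2}$ and $\sigma_i\le\prod_k\rho_k\kappa_k$, the trace is bounded on the whole strip by the integrable variable $N\prod_k(\rho_k\kappa_k)^p$. Hence $f$ is bounded and continuous on the strip, and analytic inside it. Also $S<\infty$ and $f(\theta)=S$.

The trace norm of $Y(iy)$ is $\sum_i\sigma_i^p$, so $|f(iy)|\le S$. Likewise $\|Y(1+iy)\|_2^2=\sum_i\sigma_i^p$, so the Cauchy--Schwarz inequality and \eqref{eq:edge} give $|f(1+iy)|\le(SNm^t)^{1/2}$. Hadamard's three-lines theorem yields
\[
S=f(\theta)\le S^{1-\theta}\,(SNm^t)^{\theta/2}.
\]
Therefore $S\le Nm^t$, which is \eqref{eq:mom}.

\subsection*{B. From Matrix Moments to the Tail Exponent}

Suppose $\Phi(p)<0$. Jensen's inequality gives $p\Gamma\le p\,\E\ln g_p\le\Phi(p)$, so $\gamma<0$. Consider
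\begin{equation}
x=\sum_{k\ge0}M_k\eta_{-k},\qquad M_k=A_0A_{-1}\cdots A_{-k+1},
\end{equation}
with $M_0=I$. The matrix $M_k$ is independent of $\eta_{-k}$ and distributed as $\Pi_k$. By \eqref{eq:mom},
\[
\E|M_k\eta_{-k}|^p\le Ne^{k\Phi(p)}\,\E|\eta|^p .
\]
The series thus converges almost surely and $\E|x|^p<\infty$, by Minkowski's inequality for $p\ge1$ and by subadditivity for $p<1$. Its law is stationary, and it is the only stationary law because $\Pi_t\to0$. This proves \eqref{eq:alpha}.

Conversely, suppose that the $\eta_t$, given the matrices, are independent centered Gaussians with covariance at least $cI$, where $c>0$. Then $x$ is conditionally Gaussian with covariance at least $cM_kM_k^T$, for every $k$. Projecting on the top left singular vector of $M_k$ gives $\E|x|^p\ge c'\,\E\pi_k^p$, with $c'>0$ independent of $k$. So $\phi(p)>0$ implies $\alpha\le p$.

Because $(\cosh p\ell)^{1/p}$ is nondecreasing in $p$,
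\[
\Phi(p)=\max\{\ln\E g_2^p,\ \ln\E\rho^p\cosh p\ell\}.
\]
Both functions are convex, so $\Phi$ is convex. If it is negative somewhere, it is therefore strictly positive, possibly infinite, for all $p>\alpha_*$.

Now drive the ensembles of Theorem~\ref{th:sharp} with independent standard Gaussian noise. If $\alpha_*\ge2$, ensemble (i) has $\phi(p)=\Phi(p)>0$ for all $p>\alpha_*$, so $\alpha=\alpha_*$. If $\alpha_*<p<2$, ensemble (ii) has $\phi(p)>0$ for large $N$, so $\alpha\le p$. In both cases $\inf\alpha=\alpha_*$.

\subsection*{C. Extremal Correlated Sequences}

Each sequence below is driven by an i.i.d.\ sequence and an independent periodic clock with uniform phase. It is therefore stationary and ergodic. Given the phase, its steps are independent. By convexity of relative entropy, its information rate is at most the mean, over a period, of the relative entropy of one step with respect to $\mu$.

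\emph{The case $\mathcal I\ge h(2)$.} Choose $p\in[2,\infty]$ with $h(p)=\min\{\mathcal I,h(\infty)\}$. Given $(\rho_t,\kappa_t)$, draw $\xi_t=\pm1$ with probabilities $e^{\pm p\ell_t}/(2\cosh p\ell_t)$. For $p=\infty$, take the limiting probabilities. Put $A_t=\rho_tJ_{s_t}$ with $s_t=(-1)^{t+j}\xi_t$, where $j$ is uniform on $\{0,1\}$.

Under $\mu$ the sign is fair, so the information rate is at most $h(p)$. A vector started on the appropriate axis is multiplied in norm by $\rho_t\kappa_t^{\xi_t}$ at every step. Hence
\[
\gamma\ge\E\ln\rho+\E[\ell\tanh p\ell].
\]
For finite $p$, this is the value of the expression in \eqref{eq:memory} at that $p$. For $p=\infty$, it is its limit as $p\to\infty$. Equality in \eqref{eq:memory} follows.

\emph{The case $\mathcal I<h(2)$.} Theorem~\ref{th:sharp} covers $\mathcal I=0$, so let $\mathcal I>0$. We alternate between the two extremal mechanisms. Write $\mathbb R^{2n}=V_1\oplus V_2$, with both summands of even dimension $n\ge6$. With $O$ Haar orthogonal of size $n$, define ordinary steps and exchange steps by
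\begin{gather*}
A=\rho\big[(J_s\otimes I_{n/2})\oplus O(J_+\otimes I_{n/2})O^T\big],\\
A=\rho\begin{pmatrix}0&\kappa O^T\\ \kappa^{-1}O&0\end{pmatrix}.
\end{gather*}
Both are orthogonally similar to $\rho J_+\otimes I_n$, so both have the prescribed $(\rho,\kappa)$. All random inputs are drawn afresh at each step.

A period has length $L=L_1+L_2+2$, with $L_1$ even. It consists of an exchange, $L_1$ ordinary steps with alternating signs biased as above with $p=2$, another exchange, and $L_2$ ordinary steps with fair signs.

The one-time law is $\mu=(1-2/L)\mu_0+(2/L)\mu_1$, where $\mu_0$ is the law of a fair ordinary step and $\mu_1$ that of an exchange. With respect to $\mu$, the relative entropies of biased, fair and exchange steps are at most
\[
h(2)-\ln(1-2/L),\quad -\ln(1-2/L),\quad \ln(L/2),
\]
respectively. The information rate is thus at most $(L_1/L)h(2)+O(L^{-1}\ln L)$.

Follow a vector that starts a period in $V_2$. The first exchange sends it to a uniform direction in $V_1$. Its squared weight in the half of $V_1$ favored by the bias is $\mathrm{Beta}(n/4,n/4)$, whose logarithm is integrable. That component gains $\rho\kappa^{\xi}$ at each biased step and stays orthogonal to the rest. The second exchange returns the vector to $V_2$, where each step has mean logarithmic gain at least $\Gamma-\delta_n$. Each exchange multiplies the norm by at least $\rho/\kappa$. Since $\E\ln\rho+\E[\ell\tanh2\ell]=\Gamma+h(2)/2$, we obtain, at fixed $n$,
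\[
\gamma\ge\Gamma+\frac{L_1}{L}\,\frac{h(2)}2-\delta_n-O(1/L).
\]
Let $L\to\infty$ with $L_1/L\to r<\mathcal I/h(2)$, so that the information rate is eventually below $\mathcal I$. Then let $n\to\infty$ and $r\uparrow\mathcal I/h(2)$. The exponent approaches $\Gamma+\mathcal I/2$, which is the $p=2$ value in \eqref{eq:memory}.

\subsection*{D. Planar Flows with Poisson Renewal}

Here $A=e^{T\nabla v}$, with $T$ exponential of rate $\beta$ and independent of $\nabla v$. Between renewals the norm changes by at most a factor $\kappa$, so $\lambda=\beta\gamma$. We must show that the supremum of $\gamma$ is $2\,\E\ln\cosh(\ell/2)$.

\emph{Embedding.} The group $SL_2(\mathbb R)$ acts by isometries on the Poincar\'e disk, with $d(0,g\cdot0)=2\ln\|g\|$ and
\[
\cosh^2\frac{d(a,b)}2=\frac{|1-a\bar b|^2}{(1-|a|^2)(1-|b|^2)} .
\]
We use the classical Hilbert embedding of this space~\cite{faraut}. Expanding the logarithm of the last formula shows that the square-summable sequences $\psi(a)=(a^k/\sqrt{2k})_{k\ge1}$ satisfy
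\[
|\psi(a)-\psi(b)|^2=\ln\cosh[d(a,b)/2].
\]
The action therefore extends to affine isometries of the real Hilbert space that these sequences span.

Put $X_t=\psi(\Pi_t\cdot0)$, so that $|X_t|^2\ge\ln\pi_t-\ln2$. The flow $e^{u\nabla v}$ fixes $z=\psi(P\cdot0)$, and $|z|^2=\ln\cosh(\ell/2)$ because $\|P\|=\kappa^{1/2}$. It acts as $X\mapsto z+U_u(X-z)$, where $(U_u)$ is a strongly continuous orthogonal group.

Let $V=\int_0^\infty\beta e^{-\beta u}U_u\,du$. The difference of two independent exponential times has density $\frac\beta2e^{-\beta|u|}$, so
\begin{equation}\label{eq:firm}
V^*V=VV^*=\tfrac12(V+V^*).
\end{equation}

\emph{Upper bound.} Let $z$ and $V$ belong to step $t+1$; they are independent of $X_t$. From $|X_{t+1}-z|=|X_t-z|$ we get
\[
|X_{t+1}|^2-|X_t|^2=2\langle X_{t+1}-X_t,z\rangle .
\]
With $m_t=\E X_t$ and $D=(1-V)(z-m_t)$, the mean of the right side is $2\,\E\langle D,z\rangle$. Also $\E D=m_{t+1}-m_t=:\Delta_t$. By \eqref{eq:firm}, $|D|^2=\langle D,z-m_t\rangle$. Therefore
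\begin{align*}
2\langle D,z\rangle&=4\langle D,z\rangle-2|D|^2-2\langle D,m_t\rangle\\
&\le2|z|^2-2\langle D,m_t\rangle .
\end{align*}
Take expectations and sum over time, using $m_0=0$ and $-2\langle\Delta_k,m_k\rangle=|m_k|^2-|m_{k+1}|^2+|\Delta_k|^2$. This gives
\begin{equation}\label{eq:sum}
\E|X_t|^2\le2t\,\E|z|^2+\sum_{k<t}|\Delta_k|^2 .
\end{equation}

It remains to show that $\Delta_k\to0$. With the contraction $W=\E V$, we have $\Delta_k=W^k\Delta_0$ and $\Delta_0=\E(1-V)z$. By \eqref{eq:firm}, $|Wy|^2\le\E|Vy|^2=\langle y,Wy\rangle$, whence
\[
|y-Wy|^2\le|y|^2-|Wy|^2 .
\]
Applying this to $W^ky$ and summing over $k$ shows that $W^k(1-W)y\to0$ for every $y$. Thus $W^k$ tends strongly to zero on the closure of the range of $1-W$.

If $y$ is orthogonal to that range, then \eqref{eq:firm} gives $\E|(1-V^*)y|^2=\langle y,(1-W)y\rangle=0$, so $\langle y,\Delta_0\rangle=0$. Hence $\Delta_0$ lies in the closure of the range, and $\Delta_k\to0$. Equation \eqref{eq:sum} now gives $\gamma\le2\,\E\ln\cosh(\ell/2)$.

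\emph{Optimality.} Orient the ellipses uniformly and independently, and take $\omega$ constant. As in Theorem~\ref{th:sharp}(ii), $\gamma\ge\E\ln|Au|$, where $u$ may be taken uniform on the circle. We use the elementary average
\[
\frac1{2\pi}\int_0^{2\pi}\!\ln\sqrt{a^2\cos^2\vartheta+b^2\sin^2\vartheta}\;d\vartheta=\ln\frac{a+b}2 .
\]
Since $\det A=1$ and $\tr A^TA=2+4\sinh^2\!\ell\,\sin^2\omega T$, it gives
\[
\E\ln|Au|=\tfrac12\,\E\ln(1+\sinh^2\!\ell\,\sin^2\omega T).
\]
As $\omega\to\infty$, the phase $\omega T$ becomes uniform modulo $2\pi$. Use the same average with $a=1$ and $b=\cosh\ell$. By dominated convergence, the right side tends to
\[
\E\ln\frac{1+\cosh\ell}2=2\,\E\ln\cosh\frac\ell2=\E\ln\frac{(\kappa+1)^2}{4\kappa}.
\]
This completes the proof of Theorem~\ref{th:plane}.

\end{document}
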